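# Sharp local well-posedness for the "good" Boussinesq equation on the half-line

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the good Boussinesq equation on the half-line is locally well-posed in $H^s\times H^{s-2}$ for $-\frac12\le s<\frac12$, and that norm inflation occurs for every $s<-\frac12$. This holds for any two independent constant-coefficient boundary conditions of order at most two. The previous thresholds were $s\ge0$ for Robin conditions and $s>-\frac14$ for Dirichlet–Neumann conditions.

## 1. Introduction and results

We study

$$
\begin{cases}
u_{tt}-u_{xx}+u_{xxxx}+(u^2)_{xx}=0,& x>0,\ 0<t<T,\\
u(\cdot,0)=u_0,\quad u_t(\cdot,0)=u_1,\\
B_j(\partial_x)u(0,t)=h_j(t),& j=1,2.
\end{cases}\tag{1}
$$

Here $B_j(\partial_x)=\sum_{l\le m_j}b_{jl}\partial_x^l$ has real coefficients, $b_{jm_j}=1$, and $0\le m_1<m_2\le2$. Any two independent linear conditions on $u,u_x,u_{xx}$ can be put in this form. The Robin problem has $B_1=\partial_x+\gamma_1$ and $B_2=\partial_x^2+\gamma_2\partial_x$.

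### Previous results

For the Robin problem, Agarwal and Mantzavinos [1] proved local well-posedness for $0\le s<\frac92$, half-integers excluded. For $s<\frac12$ they require $u_1$ and $h_2$ to be given as derivatives.

For the Dirichlet–Neumann problem ($B_1=1$, $B_2=\partial_x$), Compaan and Tzirakis [6] reached $s>-\frac14$, again with $u_1$ a derivative. This improved the half-line results of Himonas–Mantzavinos [8] and Xue [14], and to my knowledge it is the lowest regularity previously reached on the half-line. Compaan and Tzirakis predicted well-posedness at $s=-\frac12$, noting that their bilinear estimate fails below $-\frac14$.

On the whole line, Kishimoto and Tsugawa [11] reached $s>-\frac12$, and Kishimoto [10] proved that $s\ge-\frac12$ is the sharp range. See also [12] for norm inflation and [4, 7] for small global solutions at the endpoint. These works do not treat a boundary.

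### Data and solutions

Let $H^r(\mathbb R_+)$ be the space of restrictions of $H^r(\mathbb R)$ to $\mathbb R_+=(0,\infty)$. Let $H^r_+$ be the subspace of $H^r(\mathbb R)$ of elements supported in $[0,\infty)$. Throughout, $\sigma=s+\frac12$, and the data are

$$
\mathbf d=(u_0,u_1,h_1,h_2)\in\mathcal D^s:=H^s_+\times H^{s-2}_+\times H_+^{(\sigma-m_1)/2}\times H_+^{(\sigma-m_2)/2}.
$$

For the Robin problem the last two exponents are $\frac{2s-1}4$ and $\frac{2s-3}4$, as in [1].

For $|s|<\frac12$ this covers all data in the restriction spaces. Indeed, each of the four exponents $r$ satisfies $|r+n|<\frac12$ for some integer $n\ge0$. The operator $(1+\partial)^n1_{\mathbb R_+}(1+\partial)^{-n}$ then maps $H^r(\mathbb R)$ boundedly into $H^r_+$ without changing restrictions to $\mathbb R_+$. At $s=-\frac12$ the supported spaces give a slightly smaller class than the restriction spaces, and our endpoint statement concerns the supported ones.

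**Definition.** A *solution* of (1) is a function $u\in C_b([0,\infty)_x;L^2(0,T))$ whose extension by zero to $x<0$ and to $t<0$ satisfies, in $\mathcal D'(\mathbb R\times(-\infty,T))$,

$$
\begin{aligned}
u_{tt}+u_{xxxx}+(u^2-u)_{xx}={}&u_0\delta'(t)+u_1\delta(t)+g_0\delta'''(x)+g_1\delta''(x)\\
&+(g_2+g_0^2-g_0)\delta'(x)+g_3\delta(x).
\end{aligned}\tag{2}
$$

Here $g_0=u(0,\cdot)$, and $g_1,g_2,g_3$ are distributions in $t$ with $\sum_l b_{jl}g_l=h_j$ on $(-\infty,T)$.

For classical solutions, (2) is the jump formula. For any solution, testing (2) in $t$ shows that $g_l=\lim_{x\downarrow0}\partial_x^lu(x,\cdot)$ in $\mathcal D'(0,T)$ for $l\le2$. Thus the boundary conditions hold in the sense of traces, and $u^2$ is an ordinary locally integrable function.

### Results

The Banach spaces $\mathcal X_T^\sigma\subset\mathcal X_T^0\subset C_b([0,\infty);L^2(0,T))$ are defined in Section 2.

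**Theorem 1.** *Let $-\frac12\le s<\frac12$.*

*(a) There is $c=c(s,B_1,B_2)>0$ with the following property. Let $\lambda\ge1$ and $T=c\lambda^{-2}$. For every $\mathbf d\in\mathcal D^s$ with $\|\mathbf d\|_{\mathcal D^{-1/2}}\le\lambda$, problem (1) has a solution*

$$
u\in\mathcal X_T^\sigma\cap C([0,T];H^s(\mathbb R_+))\cap C^1([0,T];H^{s-2}(\mathbb R_+)),
$$

*and $(u,u_t)|_{t=0}=(u_0,u_1)$ on $\mathbb R_+$. The map $\mathbf d\mapsto u$ is Lipschitz into this space on $\mathcal D^s$-bounded sets of such data.*

*(b) For every $T>0$ and $\mathbf d\in\mathcal D^{-1/2}$ there is at most one solution in $\mathcal X_T^0$. Every solution in $(L^2\cap L^4)(\mathbb R_+\times(0,T))$ belongs to $\mathcal X_T^0$.*

The solution spaces of [1] are contained in $L^2\cap L^4$. The next theorem shows that the lower threshold in Theorem 1 is optimal.

**Theorem 2.** *Let $s<-\frac12$.*

*(a) There is $\varphi\in C_c^\infty(\mathbb R_+)$ with the following property. For every $\eta>0$ there are $T<\eta$ and real $u_0,u_1\in C_c^\infty(\mathbb R_+)$ such that the solution with $h_1=h_2=0$ exists on $[0,T]$ and*

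$$
\|u_0\|_{H^s}+\|u_1\|_{H^{s-2}}<\eta,\qquad |\langle u_t(T),\varphi\rangle|>1/\eta .
$$

*(b) For the Robin problem, boundary data alone cause ill-posedness. There are real data $(0,0,h_1^N,h_2^N)\to0$ in $\mathcal D^s$, with $h_j^N\in C_c^\infty(\mathbb R_+)$, whose solutions exist on a common interval $[0,T]$ and do not tend to zero in $\mathcal D'(\mathbb R_+\times(0,T))$.*

Thus the threshold drops from $0$ to $-\frac12$ for the Robin problem, and from $-\frac14$ to the predicted $-\frac12$ for the Dirichlet–Neumann problem. No derivative structure is imposed on the data, and for each $s$ the lifespan depends only on the endpoint norm.

**Remark (the corner).** Let $-\frac12\le s<\frac12$. Restricting $\mathbf d$ to the open half-axes forgets multiples of $\delta,\delta'$ in $u_1$ and, if $m_2=2$, multiples of $\delta$ in $h_2$. In (2), the terms $\delta(x)\delta(t)$ and $\delta'(x)\delta(t)$ can be absorbed into $g_3$ and $g_2$. So for $m_2=1$ the solution depends only on the restricted data.

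For $m_2=2$ it depends on exactly one more number. The data $h_2+a\delta$ give distinct solutions for distinct $a$, because $u,u_0,u_1$ determine the $g_l$. Hence uniqueness for the Robin problem is false in this range if the data are prescribed only on the open half-axes. In [1], a primitive of $h_2$ is part of the data.

### Method

We decompose in *time* frequency and treat $x$ as the evolution variable. At $s=-\frac12$, local smoothing places free waves in $L^\infty_xL^2_t$. We combine this norm with a weak Besov version of Bourgain's restriction norm [3]. The resulting space tolerates the sharp cutoff $1_{x>0}$, contains the boundary layers, and satisfies the endpoint bilinear estimate.

Modified restriction norms were used on the line in [2, 10, 11]. Sources supported on the boundary go back to Colliander and Kenig [5]. Lemma 3(b) is a $TT^*$ argument in the style of [9]. Using the endpoint theory to prove ill-posedness below it follows [2, 10].

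## 2. Function spaces

The Fourier variables of $(x,t)$ are $(\xi,\tau)$. We identify multipliers with their symbols, and *spectrum* means Fourier support. Put

$$
z=1+i\tau,\qquad k=\langle\tau\rangle^{1/2}=|z|^{1/2},\qquad \omega=\big||\xi|-k\big|+1/k .
$$

If $\tau=\tau_1+\tau_2$ and $k_i=k(\tau_i)$, then each of $k^2,k_1^2,k_2^2$ is at most the sum of the other two. Moreover,

$$
0\le k-|\tau|^{1/2}\le1/k,\qquad |k_1-k_2|\le|\tau|/k_1, \tag{3}
$$

$$
\langle\xi^2-|\tau|\rangle\sim(k+|\xi|)\omega,\qquad
|z^2+\xi^4|=\langle\xi^2-\tau\rangle\langle\xi^2+\tau\rangle\sim(k+|\xi|)^3\omega. \tag{4}
$$

Fix an even $\phi\in C_c^\infty(-2,2)$ with $0\le\phi\le1$ and $\phi=1$ on $[-1,1]$. The letters $K,M,N$ denote numbers in $\{1,2,4,\dots\}$. Let

$$
P_K=\phi(k/K)-\phi(2k/K),\qquad f_K=P_Kf .
$$

Then $\sum_KP_K=1$, and $P_K$ is supported in *block $K$*, the set $\{K/2\le k\le2K\}$. The kernels of the $P_K$ are uniformly bounded in $L^1_t$. On block $K$, Bernstein's inequalities $L^1_t\to L^2_t$ and $L^2_t\to L^\infty_t$ each cost a factor $O(K)$.

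Let $S_K$ consist of the $f\in L^2(\mathbb R^2)$ with spectrum in block $K$ and finite norm

$$
\|f\|_{S_K}=\|f\|_{L^\infty_xL^2_t}+K^{-1/2}\|f\|_{L^\infty_tL^2_x}+\sup_{\mu>0}\mu^{1/2}\|1_{\omega\ge\mu}\hat f\|_2 .
$$

Put $\|f\|_{\Sigma_K}=\inf_{f'\in S_K}\big(\|f'\|_{S_K}+\|f-f'\|_2\big)$. Since $\omega\ge1/(2K)$ on block $K$,

$$
\|f\|_2\lesssim K^{1/2}\|f\|_{\Sigma_K}\le K^{1/2}\|f\|_{S_K}. \tag{5}
$$

For $0\le\sigma<1$, define the Banach space $X^\sigma$ by

$$
\|f\|_{X^\sigma}^2=\sum_K\Big[\|f_K\|_{S_K}^2+K^{2\sigma}\big(\|f_K\|_{\Sigma_K}^2+\|f_K\|^2_{L^\infty_xL^2_t}\big)\Big].
$$

In particular $\|f\|_{X^0}^2\sim\sum_K\|f_K\|_{S_K}^2$. For $f\in X^0$, the series $\sum f_K$ converges to $f$ in $L^\infty_xL^2_t$, and $\|f\|_{L^\infty_xL^2_t}\lesssim\|f\|_{X^0}$.

Let $\mathcal X^\sigma\subset X^\sigma$ be the closed subspace of functions that are supported in $\{x\ge0,\ t\ge0\}$ and continuous from $[0,\infty)_x$ to $L^2_t$. Let $\mathcal X^\sigma_T$ be the space of their restrictions to $t<T$, with the quotient norm.

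For $\mu>0$, set

$$
Q_\mu^\pm=\phi\big((\xi\mp k)/\mu\big),\qquad Q_\mu=1-(1-Q_\mu^+)(1-Q_\mu^-).
$$

The symbol $Q_\mu$ is supported in $||\xi|-k|\le2\mu$, and $1-Q_\mu$ is supported in $\omega\ge\mu$. These operators are uniformly bounded on $L^\infty_xL^2_t$, because

$$
Q_\mu^\pm f(x)=\int\mu\check\phi(\mu y)\,e^{\pm iyk}f(x-y)\,dy
$$

and $e^{\pm iyk}$ is unitary on $L^2_t$.

Let $f\in S_N$ and $g\in S_M$ have norm one. Write $fg-Q_\mu f\,Q_\mu g=(1-Q_\mu)f\cdot g+Q_\mu f\cdot(1-Q_\mu)g$. Hölder's inequality gives the first bound below. Applying also Bernstein's inequality in $t$ to the second factor of each product gives the second:

$$
\|fg-Q_\mu f\,Q_\mu g\|_{L^2_xL^1_t}\lesssim\mu^{-1/2},\qquad
\|fg-Q_\mu f\,Q_\mu g\|_2\lesssim M\mu^{-1/2}. \tag{6}
$$

**Lemma 1.** *(a) Multiplication by $1_{x>0}$, or by $\chi(t)$ with $\chi\in C_c^\infty(\mathbb R)$, is bounded on $X^\sigma$.*

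*(b) Put $f^\varepsilon(x,t)=\varepsilon^2f(\varepsilon x,\varepsilon^2t)$. For each $\varepsilon>0$, the map $f\mapsto f^\varepsilon$ is an isomorphism of $X^\sigma$. If $f\in X^0$, then $\|f^\varepsilon\|_{X^0}\to0$ as $\varepsilon\to0$.*

*Proof.* (a) The cutoff $1_{x>0}$ commutes with $P_K$, so only the last term of the $S_K$ norm needs attention. Let $\|f\|_{S_K}=1$. For $\mu\le4/K$, use (5). For $\mu>4/K$, put $\nu=\mu/16$ and $h=\phi(\xi/\nu)1_{x>0}$. The spectrum of $hQ_\nu f$ lies in $\omega\le4\nu+2/K<\mu$, while

$$
\|1_{x>0}f-hQ_\nu f\|_2\le\|(1-Q_\nu)f\|_2+\|1_{x>0}-h\|_{L^2_x}\|Q_\nu f\|_{L^\infty_xL^2_t}\lesssim\nu^{-1/2}.
$$

Next, a shift of $\tau$ by $\theta$ changes $k$ by a factor $O(\langle\theta\rangle^{1/2})$ and, by (3), changes $\omega$ by a factor $O(\langle\theta\rangle)$. Write $\chi$ as a Fourier integral. Minkowski's inequality and the decay of $\hat\chi$ give, for $f\in S_N$,

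$$
\|P_K(\chi f)\|_{S_K}\lesssim\min(K/N,N/K)^2\|f\|_{S_N}.
$$

The same bound holds in $L^2$ and in $L^\infty_xL^2_t$. Schur's test finishes the proof of (a).

(b) By (3), $\omega\sim\big||\xi|-|\tau|^{1/2}\big|+1/k$. So a fixed dilation changes $k$ and $\omega$ by bounded factors, which gives the first claim.

Let $\varepsilon\le1$. The spectrum of $(f_N)^\varepsilon$ lies in $k\sim K:=\max(1,\varepsilon N)$, and $\omega(\varepsilon\xi,\varepsilon^2\tau)\lesssim\varepsilon\omega(\xi,\tau)+1/K$ on block $N$. The norms $L^\infty_xL^2_t$, $L^\infty_tL^2_x$ and $L^2$ scale by $\varepsilon$, $\varepsilon^{3/2}$ and $\varepsilon^{1/2}$. Treating $\mu\gg1/K$ by scaling and $\mu\lesssim1/K$ by (5), we get

$$
\|(f_N)^\varepsilon\|_{X^0}\lesssim\min(1,\varepsilon N)^{1/2}\|f_N\|_{S_N}.
$$

Therefore

$$
\|f^\varepsilon\|_{X^0}\lesssim\sum_{N\le1/\varepsilon}(\varepsilon N)^{1/2}\|f_N\|_{S_N}+\Big(\sum_{N>1/\varepsilon}\|f_N\|_{S_N}^2\Big)^{1/2}\longrightarrow0.\qquad\square
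$$

## 3. The bilinear estimate

Let $L=(\partial_t+1)^2+\partial_x^4$, with symbol $z^2+\xi^4$, and let $J=-L^{-1}\partial_x^2$. The operator $L^{-1}$ is continuous on $\mathcal S'(\mathbb R^2)$. For each $\xi$ it is convolution with $1_{t>0}e^{-t}\xi^{-2}\sin(t\xi^2)$, so it preserves support in $t\ge0$. Define

$$
\|W\|_Z=\sum_{\mu\in2^{\mathbb Z}}\mu^{1/2}\big\|1_{\mu\le\omega<2\mu}(1+k/|\xi|)\hat W\big\|_2,
\qquad
[F]_\sigma^2=\sum_KK^{2\sigma}\|JP_KF\|_Z^2 .
$$

**Lemma 2.** *Let $W$ have spectrum in block $K$ and $\|W\|_Z=1$. Then $W\in C(\mathbb R_x;L^2_t)$ and $\|W\|_{S_K}\lesssim1$. For $R\ge1$,*

$$
\|1_{R\le\langle\xi\rangle<2R}\hat W\|_{L^2_\xi L^1_\tau}\lesssim K^{1/2}\min\big(R/K,(K/R)^{1/2}\big). \tag{7}
$$

*In particular $\|JF\|_{X^\sigma}\lesssim[F]_\sigma$.*

*Proof.* Only $\mu\gtrsim1/K$ occurs. For fixed $\tau$, the set $\{\xi:\omega<2\mu\}$ has measure $O(\mu)$. For fixed $\xi$, the set $\{\tau:k\le2K,\ \omega<2\mu\}$ has measure $O(\min(K\mu,K^2))$. Cauchy–Schwarz gives $\|\hat W\|_{L^2_\tau L^1_\xi}\lesssim1$ and $\|\hat W\|_{L^2_\xi L^1_\tau}\lesssim K^{1/2}$. These imply continuity and control the first two terms of the $S_K$ norm. The third term is immediate.

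For (7), use $1+k/|\xi|\gtrsim K/R$ when $R\le K$. When $R\ge8K$, only $\mu\sim R$ occurs, and we use the measure bound $K^2$. $\square$

**Lemma 3.** *(a) If $\omega\gtrsim\nu$ on the spectrum of $P_KG$, then*

$$
\|JP_KG\|_Z\lesssim\nu^{-1/2}\Big\|\frac{|\xi|}{(K+|\xi|)^2}\widehat{P_KG}\Big\|_2\lesssim\nu^{-1/2}K^{-1}\|G\|_2 .
$$

*In particular, $\|JP_KG\|_Z\lesssim K^{-1/2}\|G\|_2$ always holds.*

*(b) $\|JP_KG\|_Z\lesssim\|G\|_{L^2_xL^1_t}$.*

*Proof.* By (4),

$$
\|JP_KG\|_Z\sim\sum_{\mu\gtrsim1/K}\mu^{-1/2}\Big\|1_{\mu\le\omega<2\mu}\frac{|\xi|}{(K+|\xi|)^2}\widehat{P_KG}\Big\|_2, \tag{8}
$$

which gives (a). For $K\le2$, part (b) follows from (a) and Bernstein's inequality.

Let $K\ge4$. On block $K$ we have $|k''(\tau)|=\frac14|2-\tau^2|\langle\tau\rangle^{-7/2}\sim K^{-3}$. Up to a constant, the kernel of $Q^\pm_{2\mu}P_K^2$ is

$$
\mu\check\phi(2\mu x)\int e^{it\tau\pm ixk(\tau)}P_K(\tau)^2\,d\tau .
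$$

By van der Corput's lemma, the integral is $O(K^{3/2}|x|^{-1/2})$, uniformly in $t$. So the kernel has $L^1_xL^\infty_t$ norm $O(K^{3/2}\mu^{1/2})$. Since $1_{\omega<2\mu}\le Q^+_{2\mu}+Q^-_{2\mu}$, Young's inequality gives

$$
\|1_{\omega<2\mu}\widehat{P_KG}\|_2^2\lesssim\sum_\pm\langle Q^\pm_{2\mu}P_K^2G,G\rangle\lesssim K^{3/2}\mu^{1/2}\|G\|_{L^2_xL^1_t}^2 .
$$

Insert this in (8) and use $K^{-1/4}\sum_{\mu\gtrsim1/K}\mu^{-1/4}\lesssim1$. $\square$

**Proposition 4.** *For $0\le\sigma<1$,*

$$
[fg]_\sigma\lesssim\|f\|_{X^\sigma}\|g\|_{X^0}+\|f\|_{X^0}\|g\|_{X^\sigma},\qquad [f]_\sigma\lesssim\|f\|_{X^\sigma}. \tag{9}
$$

*Proof.* The linear bound follows from Lemma 3(a) and (5).

For the bilinear bound, first take $f\in S_N$ and $g\in S_M$ of norm one, with $M\le N$. Then $P_K(fg)=0$ unless $K\le4N$ and $N\le4\max(K,M)$. We claim that

$$
\|JP_K(fg)\|_Z\lesssim
\begin{cases}
(M/K)^{1/2},&N\le4K,\\
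K^{-1/2}+(K/N)^{1/2},&N\ge8K.
\end{cases}\tag{10}
$$

Put $M_*=\min(K,M)$, $\mu=M_*/64$ and $Q=Q_\mu$. On blocks $M$ and $N$, the symbols $Q_\mu^\pm$ have disjoint supports, so $Q=Q^+_\mu+Q^-_\mu$ there.

*Nonresonance.* If $\tau=\tau_1+\tau_2$, the square roots of $|\tau|,|\tau_1|,|\tau_2|$ can be ordered as $a\le b\le c$ with $c^2=a^2+b^2$. For every choice of signs,

$$
|\pm a\pm b\pm c|\ge a+b-c=\frac{2ab}{a+b+c}\ge\frac a2 .
$$

By (3), it follows that $|\pm k\pm k_1\pm k_2|\ge M_*/4-4$ on our three blocks. On the spectra of $Qf$ and $Qg$ we have $||\xi_i|-k_i|\le2\mu$. Hence

$$
\omega\ge M_*/16\ \text{ on the spectrum of each }P_K(Q_\mu^\pm f\,Q_\mu^{\pm'}g),\quad\text{if }M_*\ge32. \tag{11}
$$

*Case $N\le4K$.* Here $M_*\sim M$. By (6), $\|fg-Qf\,Qg\|_2\lesssim M^{1/2}$, and Lemma 3(a) bounds its contribution by $(M/K)^{1/2}$. Also,

$$
\|Qf\,Qg\|_2\le\|Qf\|_{L^\infty_xL^2_t}\|Qg\|_{L^2_xL^\infty_t}\lesssim M^{3/2}.
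$$

If $M_*<32$, this contributes $O(K^{-1/2})$. Otherwise (11) and Lemma 3(a) give the bound $M^{-1/2}K^{-1}M^{3/2}=M/K\lesssim(M/K)^{1/2}$.

*Case $N\ge8K$.* Here $M\ge N/4$ and $M_*=K$. By (6) and Lemma 3(b), the term $fg-Qf\,Qg$ contributes $O(K^{-1/2})$.

Write $f^\pm=Q_\mu^\pm f$ and $g^\pm=Q^\pm_\mu g$. Lemma 3(a) applies with $\nu=K$ to each of the four remaining products. This follows from (11) if $K\ge32$, and from $\omega\ge1/k$ otherwise.

For equal signs, $|\xi|\gtrsim N$ on the spectrum of the product. By Bernstein's inequality and (5), its contribution is at most a constant times

$$
K^{-1/2}N^{-1}K\,\|f^\pm\|_2\|g^\pm\|_{L^\infty_xL^2_t}\lesssim(K/N)^{1/2}.
$$

For opposite signs, say $f^+g^-$, we estimate $\partial_xP_K(f^+g^-)$ in $L^2$ by writing

$$
\xi=(\xi_1-k_1)+(\xi_2+k_2)+(k_1-k_2).
$$

Summing over dyadic shells $|\xi-k|\sim\nu\lesssim\mu$ gives $\|(\xi-k)\widehat{f^+}\|_2\lesssim\sum\nu^{1/2}\lesssim K^{1/2}$, and similarly $\|(\xi+k)\widehat{g^-}\|_2\lesssim K^{1/2}$. So the first two terms are $O(K^{1/2})$ in $L^2_xL^1_t$, and hence $O(K^{3/2})$ in $L^2$ after applying $P_K$.

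For the third term, (3) gives $|k_1-k_2|\lesssim K^2/N$. By Cauchy–Schwarz in $\tau_1$, its Fourier transform in $t$ is bounded at each $x$ by a constant times

$$
K^2N^{-1}\|f^+(x)\|_{L^2_t}\|g^-(x)\|_{L^2_t}\,1_{|\tau|\le4K^2}.
$$

Its $L^2$ norm is therefore $O(K^3N^{-1/2})$. Lemma 3(a) now gives

$$
\|JP_K(f^+g^-)\|_Z\lesssim K^{-5/2}\big(K^{3/2}+K^3N^{-1/2}\big)=K^{-1}+(K/N)^{1/2}.
$$

This proves (10).

*Summation.* For $f,g\in X^0$, the sums $\sum_{M,N\le N_0}f_Ng_M$ converge to $fg$ in $L^\infty_xL^1_t$. By symmetry it suffices to estimate the terms with $M\le N$. Put $\alpha_N=\|f_N\|_{S_N}$ and $\beta_M=\|g_M\|_{S_M}$.

Let $\sigma=0$. The first case of (10) contributes $O\big(\|\beta\|_{\ell^\infty}\sum_{N\sim K}\alpha_N\big)$, whose $\ell^2_K$ norm is $O(\|\alpha\|_{\ell^2}\|\beta\|_{\ell^2})$. In the second case, $K^{-1/2}+(K/N)^{1/2}$ is bounded in $\ell^2(K\le N)$, uniformly in $N$. By Minkowski's inequality, that case contributes

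$$
\lesssim\sum_{M\sim N}\alpha_N\beta_M\lesssim\|\alpha\|_{\ell^2}\|\beta\|_{\ell^2}.
$$

Let $\sigma>0$. Split $f_N=f'+f''$ as in the definition of $\Sigma_N$. Applying (10) to $f'$ and Lemma 3(b) to $f''$ gives

$$
\Big\|JP_K\Big(f_N\sum_{M\le N}g_M\Big)\Big\|_Z\lesssim1_{N\ge K/4}\,\|f_N\|_{\Sigma_N}\|g\|_{X^0},
$$

and the same holds with $M<N$. Schur's test with the kernel $1_{N\ge K/4}(K/N)^\sigma$ completes the proof. $\square$

## 4. Continuity in time

**Proposition 5.** *Let $-\frac12\le s<\frac12$ and $f,g\in X^\sigma$, and let $F=fg$ or $F=f$. Then*

$$
W=JF\in C_b(\mathbb R;H^s(\mathbb R))\cap C^1_b(\mathbb R;H^{s-2}(\mathbb R)),
$$

*with norm bounded by a constant times the corresponding right side of (9).*

*Proof.* Multiplying (7) by $R^s$ gives the factor $K^\sigma\min\big((R/K)^{1+s},(K/R)^{1/2-s}\big)$. Schur's test yields

$$
\|\langle\xi\rangle^s\hat W\|_{L^2_\xi L^1_\tau}\lesssim[F]_\sigma, \tag{12}
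$$

so $W\in C_bH^s$.

For the time derivative, let $R\in2^{\mathbb Z}$ and set

$$
\Delta_R=\phi(\xi/R)-\phi(2\xi/R),\qquad\Pi_R=\sum_{K\ge256R}P_K=1-\phi\big(k/(128R)\big).
$$

The equation $(z^2+\xi^4)\hat W=\xi^2\hat F$ implies

$$
z\hat W=\sum_R\Delta_R\big[(1-\Pi_R)z-\Pi_R\xi^4/z\big]\hat W+\sum_R\xi^2\hat I_R,
\qquad I_R=\Delta_R\Pi_Rz^{-1}F .
$$

The bracket is $O(\xi^2)$ on the support of $\Delta_R$. By (12), the first sum defines an element of $C_bH^{s-2}$. Since $s<\frac12$, the series $\sum_RR^{3/2}\langle R\rangle^{s-2}\log(2+R)$ converges. It therefore suffices to prove, when $\|f\|_{X^0}=\|g\|_{X^0}=1$, that

$$
\|I_R\|_{C_b(\mathbb R_t;L^2_x)}\lesssim R^{-1/2}\log(2+R). \tag{13}
$$

If $F=f$, sum the bound $\|z^{-1}f_K\|_{C_bL^2_x}\lesssim K^{-1}\|f_K\|_2\lesssim K^{-1/2}$ over $K\ge256R$.

Let $F=fg$. By symmetry, consider $f_Ng_M$ with $M\le N$, and define $\alpha_N,\beta_M$ as before. Only $N\ge64R$ contributes. The operator $z^{-1}$ is convolution with $1_{t>0}e^{-t}$. Hence $\Pi_Rz^{-1}$ has a uniformly bounded kernel and maps $L^2_xL^1_t$ into $C_bL^2_x$.

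*Terms with $M\le N/8$.* Take $\mu=N/32$. On the spectrum of $Q_\mu f_N\,Q_\mu g_M$ we have $|\xi|\ge k_1-k_2-4\mu\ge N/8>2R$, so $\Delta_R$ annihilates this product. By (6), these terms contribute at most a constant times

$$
\sum_{N\ge64R}N^{-1/2}\log(2N)\lesssim R^{-1/2}\log(2+R).
$$

*Terms with $M\ge N/4$.* Split $f_Ng_M$ using the multiplier $p=\phi(32\tau/(NR))$.

The kernel of $(1-p)z^{-1}$ has $L^1_t$ norm $O((NR)^{-1})$, because $1_{t>0}e^{-t}$ has bounded variation. Also $\|f_Ng_M\|_{L^\infty_tL^1_x}\lesssim N\alpha_N\beta_M$. By Bernstein's inequality in $x$, the part with $1-p$ contributes $O(R^{-1/2}\alpha_N\beta_M)$.

On the support of $p$, (3) gives $|k_1-k_2|\le R/8$. Take $\mu=R/16$. On the spectrum of $p(Q_\mu f_N\,Q_\mu g_M)$, either $|\xi|\le3R/8$ or $|\xi|\ge k_1+k_2-R/4>2R$. So $\Delta_R$ annihilates it. By (6), the part with $p$ also contributes $O(R^{-1/2}\alpha_N\beta_M)$.

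Summing over $M\sim N$ proves (13). $\square$

## 5. The linear boundary problem

In this section $-\frac12\le s<\frac12$. Given initial data, define

$$
U=L^{-1}\big[u_0\,(\delta'+\delta)(t)+u_1\delta(t)\big]
=1_{t>0}e^{-t}\Big(\cos(t\xi^2)u_0+\frac{\sin(t\xi^2)}{\xi^2}u_1\Big). \tag{14}
$$

**Lemma 6.** *We have $U\in C(\mathbb R_x;L^2_t)$ and $\|U\|_{X^\sigma}\lesssim\|u_0\|_{H^s}+\|u_1\|_{H^{s-2}}$.*

*Proof.* Put $a=|\hat u_0|+\langle\xi\rangle^{-2}|\hat u_1|$. By (4), $|\hat U|\lesssim a(\xi)\langle\xi^2-|\tau|\rangle^{-1}$. Suppose that $a$ is supported in $R\le\langle\xi\rangle<2R$, with $R\ge1$ dyadic and $\|a\|_2=R^{1/2}$. Such pieces are continuous in $x$. By Schur's test and $\sigma<1$, it suffices to show

$$
\|U_K\|_{S_K}\lesssim\min(K/R,R/K)^{1/2},\qquad
\|U_K\|_{\Sigma_K}+\|U_K\|_{L^\infty_xL^2_t}\lesssim\min(K/R,R/K).
$$

Suppose first that $\frac14\le K/R\le4$. The $L^\infty_tL^2_x$ bound follows from (14). The $L^\infty_xL^2_t$ bound follows from Bernstein's inequality if $R=1$. If $R\ge2$, it follows from the local smoothing estimate

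$$
\|e^{\pm it\partial_x^2}\psi\|_{L^\infty_xL^2_t}\lesssim\||\xi|^{-1/2}\hat\psi\|_2,
$$

which is Plancherel's theorem in the variable $\xi^2$. The last term of the $S_K$ norm is bounded because, by (4), $\int_{\omega\ge\mu}\langle\xi^2-|\tau|\rangle^{-2}d\tau\lesssim(K\mu)^{-1}$.

In the remaining cases, $\omega\sim m:=\max(K,R)$ on the spectrum of $U_K$. Thus $\|U_K\|_2\lesssim KR^{1/2}m^{-2}$. Bernstein's inequalities give $\|U_K\|_{L^\infty_xL^2_t}\lesssim R^{1/2}\|U_K\|_2$ and $\|U_K\|_{S_K}\lesssim m^{1/2}\|U_K\|_2$. Together with $\|U_K\|_{\Sigma_K}\le\|U_K\|_2$, these are the required bounds. $\square$

For $\operatorname{Re}z\ge1$, put $\rho_\pm=e^{\pm i\pi/4}\sqrt z$. Then

$$
\rho_\pm^2=\pm iz,\qquad|\rho_\pm|=|z|^{1/2},\qquad\operatorname{Re}\rho_\pm\ge\tfrac12|z|^{-1/2}.
$$

For a distribution $C(t)$, define $E_\pm C=e^{-\rho_\pm|x|}C$ as a multiplier in $t$, with $z=1+i\tau$. By the Paley–Wiener theorem, multipliers that are holomorphic and polynomially bounded in $\operatorname{Re}z\ge1$ preserve support in half-lines $[t_0,\infty)$. We call them *causal*.

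**Lemma 7.** *If $C\in H^{\sigma/2}(\mathbb R)$, then $E_\pm C\in C(\mathbb R_x;L^2_t)$, and the norm of $E_\pm C$ in*

$$
X^\sigma\cap C_b(\mathbb R;H^s(\mathbb R_+))\cap C_b^1(\mathbb R;H^{s-2}(\mathbb R_+))
$$

*is $O(\|C\|_{H^{\sigma/2}})$.*

*Proof.* We have $\widehat{E_\pm C}=2\rho_\pm\hat C/(\xi^2\mp\tau\pm i)$. Fix $t$. As a function of $y=\xi^2$, the spatial Fourier transform of $E_\pm C$ is the convolution of $(y\pm i)^{-1}$ with a function of $L^2$ norm $O(\|C\|_{H^{1/2}})$. This kernel lies in $L^2$ and has bounded Fourier transform, so convolution with it maps $L^2$ to $L^2\cap L^\infty$. Hence

$$
\|E_\pm C\|_{L^\infty_tH^{1/2}_x}\lesssim\|C\|_{H^{1/2}}. \tag{15}
$$

Now let $C$ have spectrum in block $K$, with $\|C\|_2=1$. We check that $\|E_\pm C\|_{S_K}\lesssim1$. The $L^\infty_xL^2_t$ bound and continuity in $x$ follow from $|e^{-\rho_\pm|x|}|\le1$. By (4), $|\widehat{E_\pm C}|\lesssim|\hat C|/\omega$, which bounds the last term of the norm. For the $L^\infty_tL^2_x$ term, use (15) on $|\xi|\ge K/4$. On $|\xi|<K/4$ we have $\omega\ge K/4$, so Bernstein's inequality in $t$ gives $O(K\cdot K^{-1/2})$. This proves the $X^\sigma$ bound.

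On $x>0$ we have $E_\pm C=\partial_x^4E_\pm(\rho_\pm^{-4}C)$. Together with (15), this gives

$$
\sup_t\|E_\pm C(t)\|_{H^r(\mathbb R_+)}\lesssim\|C\|_{H^{(2r+1)/4}}
$$

for $r=\frac12$ and $r=-\frac72$. The spaces $H^r(\mathbb R_+)$, $r\in\mathbb R$, form a complex interpolation scale [13, §2.10], so the bound holds for all intermediate $r$. Apply it to $C$ with $r=s$ and to $\partial_tC$ with $r=s-2$. Continuity in $t$ follows because $E_\pm$ commutes with time translations. $\square$

Put $b^\varepsilon_{jl}=\varepsilon^{m_j-l}b_{jl}$ and $B^\varepsilon_j(\rho)=\sum_lb_{jl}^\varepsilon\rho^l$. We seek $v$ supported in the quadrant $\{x\ge0,\ t\ge0\}$, and distributions $G_l(t)$, such that

$$
Lv+F_{xx}=u_0\,(\delta'+\delta)(t)+u_1\delta(t)+\sum_{l=0}^3G_l\,\delta^{(3-l)}(x),
\qquad\sum_lb^\varepsilon_{jl}G_l=\tilde h_j. \tag{16}
$$

**Proposition 8.** *There is $\varepsilon_0>0$ such that the following holds uniformly for $0<\varepsilon\le\varepsilon_0$.*

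*(a) Let $\tilde{\mathbf d}=(u_0,u_1,\tilde h_1,\tilde h_2)\in\mathcal D^s$, and let $F$ be supported in the quadrant with $[F]_\sigma<\infty$. Then (16) has a solution on $\mathbb R^2$, linear in $(\tilde{\mathbf d},F)$, of the form*

$$
v=1_{x>0}\,(U+JF+E_+C_++E_-C_-)\in\mathcal X^\sigma. \tag{17}
$$

*Here $C_\pm$ vanish for $t<0$, $G_0=v(0,\cdot)$, and*

$$
\|v\|_{X^\sigma}+\|C_\pm\|_{H^{\sigma/2}}\lesssim\|\tilde{\mathbf d}\|_{\mathcal D^s}+[F]_\sigma .
$$

*(b) For every $T>0$, problem (16) on $\{t<T\}$ has at most one solution in $C_b([0,\infty);L^2(0,T))$, extended by zero.*

*Proof.* For $\operatorname{Re}z\ge1$, consider the $2\times2$ matrix with entries

$$
z^{-m_j/2}B_j^\varepsilon(-\rho_\pm)=(-e^{\pm i\pi/4})^{m_j}+O(\varepsilon). \tag{18}
$$

The leading matrix has determinant of modulus $2\sin(\pi(m_2-m_1)/4)\ge\sqrt2$. So for small $\varepsilon_0$, the matrix (18) has a uniformly bounded holomorphic inverse.

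(a) By Lemmas 2 and 6, $W=U+JF$ lies in $X^\sigma\cap C(\mathbb R_x;L^2_t)$. It vanishes for $t<0$, and $LW=0$ for $x<0$. Each $W_K$ lies in $L^2$. Taking the Fourier transform in $t$ and solving the resulting ODE therefore gives

$$
W=E_+A_++E_-A_-\quad\text{for }x<0 .
$$

The numbers $\rho_\pm/k$ have modulus one and ratio $i$. By scaling and compactness,

$$
|\hat A_+|^2+|\hat A_-|^2\lesssim k\int_{-1/k}^0|\hat A_+e^{\rho_+x}+\hat A_-e^{\rho_-x}|^2\,dx .
$$

Multiplying by $P_K^2$ and integrating in $\tau$, we get

$$
\|P_KA_\pm\|_2\lesssim\sup_{x\le0}\|W_K(x)\|_{L^2_t}. \tag{19}
$$

The $A_\pm$ vanish for $t<0$, since they are obtained from $W(0-)$ and $W_x(0-)$ by causal multipliers.

For $v$ as in (17), the jump formula gives the first equation of (16), with

$$
G_l=\sum_\pm\big(\rho_\pm^lA_\pm+(-\rho_\pm)^lC_\pm\big).
$$

Continuity of $W$ in $x$ gives $G_0=v(0,\cdot)$. The boundary conditions read

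$$
\sum_\pm B^\varepsilon_j(-\rho_\pm)C_\pm=\tilde h_j-\sum_\pm B_j^\varepsilon(\rho_\pm)A_\pm .
$$

By (18), they determine $C_\pm$ through causal multipliers, and

$$
|\hat C_\pm|\lesssim|\hat A_+|+|\hat A_-|+\sum_jk^{-m_j}\big|\widehat{\tilde h_j}\big|. \tag{20}
$$

Now apply (19), Lemma 7 and Lemma 1(a).

(b) Let $v$ solve (16) on $t<T$ with zero data and $F=0$. Fix $T'<T$ and a smooth function $\theta(t)$, supported in $t<T$, with $\theta=1$ for $t\le T'$. For $\operatorname{Re}z\ge1$, put

$$
y(x)=\int e^{-(z-1)t}\theta(t)v(x,t)\,dt .
$$

This function is bounded. By (16), it satisfies

$$
y''''+z^2y=q\ \text{ on }x>0,\qquad B_j^\varepsilon(\partial_x)y(0+)=0,
$$

where $q$ is the same transform of $[L,\theta]v=2(\partial_t+1)(\theta'v)-\theta''v$. In particular $\|q\|_\infty\lesssim|z|e^{-T'\operatorname{Re}z}$.

A particular solution is $y_0=(4\rho_+\rho_-)^{-1}e^{-\rho_+|x|}*e^{-\rho_-|x|}*q$. It and its first two derivatives are $O(|z|^{n}\|q\|_\infty)$ for a fixed $n$. On $x>0$, the bounded function $y-y_0$ is a combination of $e^{-\rho_\pm x}$, whose coefficients are controlled through (18). Thus $|y(x)|\lesssim|z|^{n'}e^{-T'\operatorname{Re}z}$ for a fixed $n'$. By the Paley–Wiener theorem, $v(x,\cdot)=0$ on $t<T'$. $\square$

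## 6. Proof of Theorem 1

**Reduction.** For $0<\varepsilon\le\min(1,\varepsilon_0)$, set

$$
\mathbf d^\varepsilon=\big(\varepsilon^2u_0(\varepsilon\,\cdot),\ \varepsilon^4u_1(\varepsilon\,\cdot),\ h_1^\varepsilon,\ h_2^\varepsilon\big),\qquad h_j^\varepsilon=\varepsilon^{2+m_j}h_j(\varepsilon^2\,\cdot).
$$

We have $\|f(a\,\cdot)\|_{H^r}\le a^{r-1/2}\|f\|_{H^r}$ for $r\le0$ and $0<a\le1$. Hence

$$
\|\mathbf d^\varepsilon\|_{\mathcal D^{-1/2}}\le\varepsilon\|\mathbf d\|_{\mathcal D^{-1/2}}. \tag{21}
$$

A function $u$ solves (1) exactly when $u^\varepsilon$ solves the *rescaled problem* on $t<T/\varepsilon^2$. This is (2) with data $\mathbf d^\varepsilon$ and with the replacements

$$
u^2-u\to u^2-\varepsilon^2u,\qquad g_0^2-g_0\to g_0^2-\varepsilon^2g_0,\qquad b_{jl}\to b_{jl}^\varepsilon .
$$

Equivalently, $v=e^{-t}u^\varepsilon$ solves (16) with the rescaled initial data, with $G_0=v(0,\cdot)$, and with

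$$
F=e^tv^2-\varepsilon^2v,\qquad\tilde h_j=e^{-t}h_j^\varepsilon+1_{m_j=2}\,F(0,\cdot). \tag{22}
$$

Multiplication by $e^{-t}$ is bounded on $H^r_+$. The boundary term $F(0,\cdot)$ is harmless: traces of elements of $\mathcal X^0$ lie in $L^2$, and $L^1+L^2\subset H^{(\sigma-2)/2}$ because $\sigma<1$.

**Existence.** In (22), replace $e^t$ by a fixed real $\chi\in C_c^\infty(\mathbb R)$ equal to $e^t$ on $[0,1]$. Formula (17) becomes an equation in $\mathcal X^\sigma$:

$$
v=v_0+\varepsilon^2\mathcal Av+\mathcal B(v,v).
$$

Here $v_0$ is linear in the data, with $\|v_0\|_{X^\sigma}\lesssim\|\mathbf d^\varepsilon\|_{\mathcal D^s}$. The map $\mathcal A$ is linear and $\mathcal B$ is bilinear.

For $\theta>0$, use the equivalent norm $\|v\|_*=\|v\|_{X^0}+\theta\|v\|_{X^\sigma}$. Lemma 1 and Propositions 4 and 8 give

$$
\|\mathcal Av\|_*\le C_0\|v\|_*,\qquad\|\mathcal B(v,w)\|_*\le C_0\|v\|_*\|w\|_*,
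$$

with $C_0$ independent of $\theta$ and $\varepsilon$.

Suppose that $\varepsilon\le\kappa$ and $\|\mathbf d^\varepsilon\|_{\mathcal D^{-1/2}}\le\kappa$. On any $\mathcal D^s$-bounded set of such data, choosing $\theta$ small gives $\|v_0\|_*\le C_1\kappa$, with $C_1$ a fixed constant. If $\kappa\le\kappa_0(s,B_1,B_2)$, the right side of the equation is a contraction on the ball $\|v\|_*\le2C_1\kappa$. The fixed point is Lipschitz in the data, and taking $s=-\frac12$ shows that

$$
\|v\|_{X^0}\lesssim\kappa,\qquad\|v-v_0\|_{X^0}\lesssim\kappa^2. \tag{23}
$$

It solves (16) and (22) on $t<1$. By (21) we may take $\kappa=\kappa_0$ and $\varepsilon=\kappa_0/\lambda$, which gives $T=\kappa_0^2\lambda^{-2}$.

Regularity and Lipschitz dependence in $C_tH^s\cap C^1_tH^{s-2}$ follow from (14), (17), Proposition 5 and Lemma 7. The terms $JF$ and $E_\pm C_\pm$ have this regularity for all $t\in\mathbb R$ and vanish for $t<0$. Their Cauchy data on $\mathbb R_+$ are therefore zero, so $u$ attains $(u_0,u_1)$. This proves (a).

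**Uniqueness.** Let $u,\tilde u\in\mathcal X_T^0$ be solutions with the same data, and let $V\in\mathcal X^0$ extend $u+\tilde u$. Put $T'=T/\varepsilon^2$ and $w=e^{-t}(u-\tilde u)^\varepsilon$. By Lemma 1, $w\in\mathcal X^0_{T'}$.

Let $w_e\in\mathcal X^0$ be any extension of $w$. On $t<T'$, the function $w$ solves (16) with zero initial data and

$$
F=(V^\varepsilon-\varepsilon^2)w_e,\qquad\tilde h_j=1_{m_j=2}\,F(0,\cdot).
$$

By Proposition 8(b), $w$ agrees there with (17). Use Propositions 4 and 8(a), and take the infimum over $w_e$. This gives

$$
\|w\|_{\mathcal X^0_{T'}}\lesssim\big(\|V^\varepsilon\|_{X^0}+\varepsilon^2\big)\|w\|_{\mathcal X^0_{T'}},
$$

with a constant independent of $\varepsilon$ and $T'$. By Lemma 1(b), taking $\varepsilon$ small forces $w=0$.

Finally, let $u\in L^2\cap L^4$ be a solution, and extend the function $F$ of (22) by zero for $t>T'$. Then $F\in L^2$ and $F(0,\cdot)\in L^1$. Lemma 3(a) gives $[F]_0<\infty$, and Proposition 8 gives $u\in\mathcal X^0_T$. $\square$

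## 7. Proof of Theorem 2

**(a)** Fix a real nonzero $\psi\in C_c^\infty(1,2)$. Put $\Psi=e^{it\partial_x^2}\psi$ and

$$
\zeta_N(x,t)=N^{1/2}\operatorname{Re}\big[e^{i(Nx-N^2t)}\Psi(x-2Nt,t)\big].
$$

Then $(\partial_t^2+\partial_x^4)\zeta_N=0$. The data $\mathbf d_N=(\zeta_N|_{t=0},\partial_t\zeta_N|_{t=0},0,0)$ are real test functions, and

$$
\|\mathbf d_N\|_{\mathcal D^r}\lesssim_rN^{r+1/2}\quad\text{for every }r\in\mathbb R .
$$

Normalize $\psi$ so that $\|\mathbf d_N\|_{\mathcal D^{-1/2}}\le1$. Let $\lambda\ge1$, $\kappa\le\kappa_0$, $\varepsilon=\kappa/\lambda$ and $T=\varepsilon^2$. Let $u$ be the solution on $[0,T]$ with data $\lambda\mathbf d_N$.

*The boundary correction is negligible.* We have $y\Psi(y,t)=e^{it\partial_y^2}(y\psi-2it\psi')$, and $y\psi=0$ for $y\le0$. Hence $|y\Psi(y,t)|\lesssim t$ for $y\le0$ and $t>0$. It follows that $|\zeta_N(x,t)|\lesssim N^{-1/2}$ for $x\le0$ and $t>0$.

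The linear part of the rescaled solution is $v_0=1_{x>0}(U+\sum_\pm E_\pm C_\pm)$, with $U=1_{t>0}e^{-t}\lambda\zeta_N^\varepsilon$. Combine (19), (20), the preceding bound, and Lemma 6 with $s=0$. This gives

$$
\|C_\pm\|_2^2\lesssim\sum_K\sup_{x\le0}\|U_K(x)\|_{L^2_t}^2\lesssim_{\lambda,\kappa}\sum_K\min(N^{-1},N/K)\longrightarrow0\qquad(N\to\infty).
$$

Using (23) and undoing the scaling, we obtain

$$
\limsup_{N\to\infty}\ \sup_{x>0}\|u(x)-\lambda\zeta_N(x)\|_{L^2(0,T)}\lesssim\kappa^2/\varepsilon=\kappa\lambda. \tag{24}
$$

*The quadratic term survives.* Substitute $y=2Nt$. Dominated convergence and the Riemann–Lebesgue lemma show that, pointwise and boundedly in $x$,

$$
\int_0^T\zeta_N(x,t)^2\,dt\longrightarrow q(x):=\frac14\int_{-\infty}^x\psi^2 .
$$

Since $q''\not\equiv0$, we can fix a real $\varphi\in C_c^\infty(\mathbb R_+)$ with $\int q\varphi''=1$. The equation gives

$$
\langle u_t(T),\varphi\rangle=\langle u_1,\varphi\rangle+\int_0^T\!\!\int u\,(\varphi''-\varphi'''')\,dx\,dt-\int_0^T\!\!\int u^2\varphi''\,dx\,dt .
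$$

As $N\to\infty$, the first term tends to zero. The second is $O(\lambda T^{1/2})=O(\kappa)$. By (24), the last integral is $\lambda^2(1+O(\kappa))+o(1)$.

Fix $\kappa$ small, independently of $\lambda$. Then $|\langle u_t(T),\varphi\rangle|\ge\lambda^2/2$ for large $N$. On the other hand, $T=\kappa^2/\lambda^2$ and $\|\lambda\mathbf d_N\|_{\mathcal D^s}\lesssim\lambda N^{s+1/2}\to0$. Choosing first $\lambda$ and then $N$ large proves (a).

**(b)** We work with the rescaled problem on $[0,1]$, with $\varepsilon$ small and independent of $N$, and write $u$ for its solution. Fix a real $\theta\in C_c^\infty(0,1)$ with $\|\theta\|_2=1$. Take zero initial data and set

$$
C_\pm=\varepsilon e^{\mp iN^2t}\theta(t),\qquad h_j^\varepsilon=\chi\sum_\pm B_j^\varepsilon(-\rho_\pm)C_\pm .
$$

By causality, $h_j^\varepsilon\in C_c^\infty(\mathbb R_+)$. These functions are real because $\overline{\rho_+(\tau)}=\rho_-(-\tau)$. For every $r$,

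$$
\|\mathbf d^\varepsilon\|_{\mathcal D^r}\lesssim_r\varepsilon N^{r+1/2}.
$$

Thus the data tend to zero in $\mathcal D^s$, and (23) applies with $\kappa\sim\varepsilon$.

By Proposition 8(b), $v_0=1_{x>0}\sum_\pm E_\pm C_\pm$ for $t<1$. The transforms $\hat C_\pm$ concentrate near $\tau=\mp N^2$, where $\operatorname{Re}\rho_\pm\to\infty$. Hence

$$
\|v_0(x)\|_{L^2(0,1)}\to0\ \text{ boundedly for }x>0,\qquad v_0(0,t)=2\varepsilon\cos(N^2t)\,\theta(t). \tag{25}
$$

Test the rescaled form of (2) against $\varphi(x)\vartheta(t)$. Here $\vartheta\in C_c^\infty(0,1)$ equals $e^{-2t}$ on $\operatorname{supp}\theta$. The function $\varphi\in C_c^\infty(-1,1)$ is bounded in $C^4$ uniformly in $\varepsilon$ and satisfies

$$
\varphi(0)=\varphi''(0)=0,\qquad\varphi'(0)=1,\qquad\varphi'''(0)=\varepsilon^2(1-\gamma_1\gamma_2).
$$

The Robin conditions give $g_2=h_2^\varepsilon-\varepsilon\gamma_2h_1^\varepsilon+\varepsilon^2\gamma_1\gamma_2g_0$. So the boundary terms linear in $g_0$ cancel, and the terms containing $h_j^\varepsilon$ tend to zero. By (23) and (25),

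$$
\begin{aligned}
\iint u\,\big[\varphi\vartheta''+(\varphi''''-\varepsilon^2\varphi'')\vartheta\big]\,dx\,dt
&=-\iint u^2\varphi''\vartheta\,dx\,dt-\int g_0^2\vartheta\,dt+o(1)\\
&=-2\varepsilon^2+O(\varepsilon^3)+o(1).
\end{aligned}
$$

For small fixed $\varepsilon$, this does not tend to zero. The solutions are bounded in $L^2((0,1)^2)$, so convergence to zero in distributions would imply weak convergence in that space, a contradiction. Undoing the fixed scaling proves (b). $\square$
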